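\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rk}[defi]{Remark}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Mixed area and stability of traveling waves]
{A mixed area proof of the global stability \\
of traveling waves for an area preserving \\
curvature flow with contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve moves by the area-preserving curvature flow while its endpoints slide along a line at prescribed, possibly different, contact angles.
Kagaya proved that a global solution which starts from an embedded concave curve, and whose curvature and length stay bounded, converges to a traveling wave.
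We give a short proof of this theorem.
The mixed area of the curve and the wave is non-increasing, and an algebraic identity shows that it converges exponentially.
Neither the preservation of concavity nor a linearization is needed, and the bound on the length becomes a conclusion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

This paper concerns the long time behavior of a curve which moves by the area-preserving curvature flow and meets the $x$-axis at given angles $\psi_\pm\in(0,\pi)$.
Let $X=(x,y):[-1,1]\times[0,T)\to\mathbb{R}^2$ parametrize curves $\gamma(t)$ with arc length $s$ and length $L(t)$.
Writing $(a,b)^\perp:=(-b,a)$, we define the tangent, the normal and the curvature by $\cT=X_s$, $\cN=\cT^\perp$ and $\cT_s=\kappa\cN$.
The problem is
\begin{align}
&\langle X_t,\cN\rangle=V:=\kappa-\frac{1}{L(t)}\int_{\gamma(t)}\kappa\,ds, \label{flow}\\
&y(\pm1,t)=0,\qquad \cN(\pm1,t)=(\pm\sin\psi_\pm,\cos\psi_\pm). \label{bc}
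\end{align}
Throughout the paper we put
\[
\omega:=\psi_++\psi_-,\qquad I:=[-\psi_+,\psi_-],\qquad A(t):=\frac12\int_{\gamma(t)}\langle X,\cN\rangle\,ds .
\]

We first recall what is known.
Gage \cite{G1} introduced \eqref{flow} for closed curves and showed that convex curves converge to circles.
With the boundary condition \eqref{bc}, the flow decreases the energy
\[
E=L-x(1,t)\cos\psi_++x(-1,t)\cos\psi_- .
\]
For $\psi_+\ne\psi_-$, however, horizontal translations make $E$ unbounded from below.
The expected limit is a traveling wave, that is, a solution of the form $\cW(t)=\cW(0)+ct\vec e_1$ with $\vec e_1=(1,0)$.
For acute angles, Shimojo and Kagaya \cite{SK} constructed such waves and proved their local exponential stability.
Kagaya and Kohsaka \cite{KK} constructed them for all angles.

Global stability was proved by Kagaya \cite{K} in the following setting.
\begin{itemize}
\item[(A1)] $X(\cdot,0)$ is injective and $x(-1,0)<x(1,0)$.
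\item[(A2)] $X(\cdot,0)$ is of class $C^2$ and satisfies \eqref{bc}.
\item[(A3)] $\int_{\gamma(0)}\kappa\,ds=-\omega$.
\end{itemize}
Under these conditions, \cite[Theorem 1.1]{K} provides a unique local solution with $|X_p|=L(t)/2$, where $p\in[-1,1]$ is the parameter.
It is smooth on $[-1,1]\times(0,T)$, and $X$ and $X_p$ are continuous up to $t=0$.
By a solution we always mean one with these properties.
The remaining assumptions of \cite{K} are the following.
\begin{itemize}
\item[(A4)] $\gamma(0)$ is concave: $\kappa(\cdot,0)<0$ on $[-1,1]$.
\item[(A5)] $T=\infty$.
\item[(A6)] $\kappa$ is bounded on $[-1,1]\times(0,\infty)$.
\item[(A7)] $L$ is bounded on $(0,\infty)$.
\end{itemize}
We prove the main result of \cite{K}, Theorem 1.2 there, without assuming (A7).

\begin{thm}\label{thm:main}
Assume {\rm(A1)}--{\rm(A6)}.
Let $\cW(t)$ be the traveling wave of \cite{KK} whose signed area $A_{\cW}$ equals $A(0)$, and let $\kappa^*$ be its curvature.
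Then {\rm(A7)} holds, and there are constants $\lambda>0$, $a\in\mathbb{R}$ and $C_k>0$ such that, for all large $t$, the curve $\gamma(t)$ is concave and
\[
\|\kappa(\cdot,t)-\kappa^*\|_{C^k}\le C_ke^{-\lambda t}\quad(k\ge0),\qquad
d_H\bigl(\gamma(t),\cW(t)+a\vec e_1\bigr)\le C_0e^{-\lambda t}.
\]
Here $d_H$ is the Hausdorff distance. The two curvatures may be regarded as functions either of the tangent angle $\theta\in I$ or of the constant speed parameter $p\in[-1,1]$.
\end{thm}

The proof in \cite{K} shows that concavity is preserved, estimates $\kappa_\theta$, and bounds $\kappa$ away from zero.
It then uses a Lyapunov functional of $\kappa$ and $\kappa_\theta$ and classifies the limit points.
Finally, it obtains the rate from the local stability theorem of \cite{SK}, which rests on a spectral analysis.
None of these steps is needed here.
We match each point $X$ of the curve with the point $Y$ of the wave having the same tangent, and consider the mixed area $F$ of $X$ and $Y$.
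One line of computation gives $F'$ (Lemma \ref{lem:mono}), and a $2\times2$ determinant bounds $|F^2-A^2|$ by a multiple of $-F'$ (Lemma \ref{lem:decay}).
Apart from the existence of the solution and of the wave, which the statement presupposes, we quote only textbook facts on linear parabolic equations and Sobolev spaces.

Several ingredients have precedents.
The functional $2F$ is the anisotropic length whose Wulff shape is the wave, and $Y$ is the associated Cahn--Hoffman map.
Using a special solution as a Wulff shape goes back to Gage \cite{G2}; see Andrews \cite{An} for volume-preserving anisotropic flows.
Mixed volumes of convex bodies with a single contact angle are studied in \cite{MWWX}.
For closed curves which need not be convex, exponential convergence has been derived from bounds on the isoperimetric deficit by the squared $L^2$ oscillation of the curvature; see \cite{NN,JMPS}, and also \cite{Mi}.
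The closest precedent for Lemma \ref{lem:decay} is the anisotropic estimate of this type due to Kim and Kwon \cite{KiK}, which also uses the Cahn--Hoffman map.
For endpoints on two intersecting lines, Hiroi \cite{H} proved convergence to an arc under a smallness condition, in a regime where $E$ itself controls $L$.
What appears to be new here is that $F$ is monotone for \eqref{flow}--\eqref{bc} with unequal angles, together with the resulting short argument.

Section \ref{sec:pre} contains basic facts on the tangent angle, the mixed area and the wave.
The functional $F$ is studied in Section \ref{sec:main}, where Theorem \ref{thm:main} is proved.
From now on (A1)--(A6) are assumed.

\section{Preliminaries}\label{sec:pre}

\subsection{The angle function}

Let $\Theta$ be the continuous function with $\cT=(\cos\Theta,\sin\Theta)$ and $\Theta(-1,0)=\psi_-$, so that $\kappa=\Theta_s=2\Theta_p/L$.
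By (A3), \eqref{bc} and continuity, $\Theta(\pm1,t)=\mp\psi_\pm$ for all $t$.
Hence $V=\kappa+\omega/L$.
Write $X_t=V\cN+\alpha\cT$.
The two components of the identity $\partial_pX_t=\partial_t(L\cT/2)$, and the condition $y_t(\pm1,t)=0$, give
\begin{align}
&\Theta_t=\frac{4}{L^2}\Theta_{pp}+\alpha\kappa=\frac{4}{L^2}\Theta_{pp}+\frac{2\alpha}{L}\Theta_p, \label{theta}\\
&2\alpha_p=L'+L\kappa V,\qquad \alpha(\pm1,t)=\pm V(\pm1,t)\cot\psi_\pm. \label{alpha}
\end{align}
By (A4), $\Theta(\cdot,0)$ takes values in $I$.
The weak maximum principle for \eqref{theta} therefore yields
\begin{equation}\label{range}
\Theta([-1,1],t)=I\qquad\text{for all } t\ge0 .
\end{equation}

The next lemma is the usual parabolic bootstrap.
The formulation in terms of $\Theta$ is that of \cite{GMSW,SK,K}.
We write $Q_t:=[-1,1]\times[t,t+1]$.

\begin{lem}\label{lem:reg}
If $L$ stays between two positive constants, then every derivative of $\Theta(p,t)$ and of $L(t)$ is bounded for $t\ge1$.
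\end{lem}

\begin{proof}
For non-integer $r>0$, let $\cH^r$ be the class of functions $f$ with
$\sup_{t\ge\varepsilon}\|f\|_{C^{r,r/2}(Q_t)}<\infty$ for every $\varepsilon>0$.
Let $u$ be a bounded smooth solution of $u_t=d(t)u_{pp}+f$ on $[-1,1]\times(0,\infty)$ with constant Dirichlet data, where $d$ stays between two positive constants.
The local $L^q$ and Schauder estimates up to the boundary \cite[Chapter IV, \S10]{LSU}, and the embedding $W^{2,1}_q\subset C^{3/2,3/4}$ for $q>6$, give the following.
\begin{itemize}
\item[(i)] If $d$ is Lipschitz and $f$ is bounded, then $u\in\cH^{3/2}$.
\item[(ii)] If $d,f\in\cH^r$, then $u\in\cH^{r+2}$.
\end{itemize}
We apply these to \eqref{theta}, with $d=4/L^2$ and $f=\alpha\kappa$.
Integration of \eqref{alpha} gives
\begin{align*}
L'&=V(1,t)\cot\psi_++V(-1,t)\cot\psi_--\frac L2\int_{-1}^1\kappa V\,dp,\\
\alpha&=-V(-1,t)\cot\psi_-+\frac12\int_{-1}^p(L'+L\kappa V)\,d\tilde p .
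\end{align*}
Thus $L'$ and $\alpha$ are bounded by (A6), and (i) shows that $\Theta\in\cH^{r+1}$ and $L\in\cH^r$ for $r=1/2$.
Whenever these two inclusions hold, we have $\kappa,V\in\cH^r$, and so $L',\alpha\in\cH^r$ by the same formulas.
Then $L\in\cH^{r+2}$, and $\Theta\in\cH^{r+2}$ by (ii).
Induction on $r=1/2,3/2,\dots$ completes the proof.
\end{proof}

\subsection{Mixed area}

Let $\cP$ be the vector space of $C^1$ paths $U=(u_1,u_2):[-1,1]\to\mathbb{R}^2$ with $u_2(\pm1)=0$, and let $\ell(U):=\int_{-1}^1|U_p|\,dp$.
The mixed area of $U,Z\in\cP$ is
\begin{equation}\label{def-B}
B(U,Z):=\frac12\int_{-1}^1\langle U,Z_p^\perp\rangle\,dp=\frac12\int_{-1}^1(u_2\,\partial_pz_1+z_2\,\partial_pu_1)\,dp,
\end{equation}
where the second expression comes from an integration by parts.
It shows that the bilinear form $B$ is symmetric and is unchanged if either path is translated horizontally.
Since $|u_2|\le\ell(U)/2$ and $|z_2|\le\ell(Z)/2$, it also gives
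\begin{equation}\label{B-bound}
|B(U,Z)|\le\tfrac12\,\ell(U)\,\ell(Z).
\end{equation}
We have $A(t)=B(X,X)$ and $X_t\in\cP$, so $A'=2B(X_t,X)=\int_{\gamma(t)}V\,ds=0$.
We therefore write $A$ for $A(t)$.
By \eqref{B-bound},
\begin{equation}\label{L-lower}
2A\le L(t)^2 .
\end{equation}

\subsection{Traveling waves}

The wave in Theorem \ref{thm:main} is supplied by \cite[Theorem 1]{KK}: \emph{for all $\psi_\pm\in(0,\pi)$ there is a traveling wave whose profile has total curvature $-\omega$; it has strictly negative curvature, and it is unique up to scaling and horizontal translation.}

Let $L_*$ be the length of $\cW(0)$, and let $W:I\to\mathbb{R}^2$ be its parametrization by the tangent angle.
The normal velocity of the wave is $-c\sin\theta$, so \eqref{flow} gives
\begin{equation}\label{wave}
\kappa^*(\theta)=-c\sin\theta-\frac{\omega}{L_*}<0,\qquad W'(\theta)=\frac{(\cos\theta,\sin\theta)}{\kappa^*(\theta)} .
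\end{equation}
We denote the endpoints by $W(\psi_-)=(x_-,0)$ and $W(-\psi_+)=(x_+,0)$, and the support function by $h(\theta):=\langle W(\theta),(-\sin\theta,\cos\theta)\rangle$.

\begin{lem}\label{lem:support}
After a horizontal translation of $\cW(0)$, we have $h>0$ on $I$.
Moreover, $A_{\cW}>0$ and $A>0$.
\end{lem}

\begin{proof}
As in \cite[Section 3]{K}, \eqref{wave} gives
\[
x_+-x_-=\int_I\frac{\cos\theta}{|\kappa^*(\theta)|}\,d\theta=\int_{-\sin\psi_+}^{\sin\psi_-}\frac{du}{cu+\omega/L_*}>0 .
\]
Translate so that $x_-<0<x_+$.
For $0\le\theta\le\psi_-$, integrating $W'$ from $\psi_-$ to $\theta$ yields
\[
h(\theta)=-x_-\sin\theta+\int_\theta^{\psi_-}\frac{\sin(\eta-\theta)}{|\kappa^*(\eta)|}\,d\eta>0 .
\]
The case $-\psi_+\le\theta\le0$ is symmetric.
Hence $2A_{\cW}=\int_{\cW(0)}h\,ds>0$.
By (A1) and (A4), the argument from the translation onward applies to $\gamma(0)$ as well, so $A>0$.
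\end{proof}

In particular, the wave can be scaled so that $A_{\cW}=A$.
A horizontal translation of the wave only changes the constant $a$ in Theorem \ref{thm:main}, so we may assume that
\[
h_0:=\min_Ih>0 .
\]
We also put $m:=\min_I|\kappa^*|>0$.

\section{Global stability of traveling waves}\label{sec:main}

By \eqref{range}, the following quantities are well defined, whether or not $\gamma(t)$ is concave or embedded.

\begin{defi}
We set
\[
Y:=W(\Theta),\qquad F(t):=B(Y,X)=\frac12\int_{\gamma(t)}h(\Theta)\,ds,
\]
and
\[
\mu:=\frac{L_*}{L},\qquad w:=\frac{\kappa}{\kappa^*(\Theta)}-\mu,\qquad Z:=Y-\mu X .
\]
\end{defi}

For $t>0$, the paths $Y$, $Y_t$ and $Z$ belong to $\cP$.
The substitution $\theta=\Theta(p,t)$ in \eqref{def-B}, which does not require $\Theta$ to be monotone, gives $B(Y,Y)=A_{\cW}=A$.
From \eqref{wave} we obtain
\begin{equation}\label{key}
Y_s=(w+\mu)\cT,\qquad Z_s=w\cT,\qquad V=\kappa^*(\Theta)\,w-\mu c\sin\Theta .
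\end{equation}

We first show that $F$ is a Lyapunov functional.

\begin{lem}\label{lem:mono}
For $t>0$,
\begin{equation}\label{mono}
2F'(t)=\int_{\gamma(t)}\kappa^*(\Theta)\,w^2\,ds\le-m\int_{\gamma(t)}w^2\,ds .
\end{equation}
Consequently, $\sqrt{2A}\le L(t)\le L_1:=2F(0)/h_0$.
\end{lem}

\begin{proof}
The vector $Y_t=W'(\Theta)\Theta_t$ is parallel to $\cT$, so $B(Y_t,X)=0$.
Using the symmetry of $B$, \eqref{key} and $\int V\,ds=0$, we get
\[
2F'=2B(X_t,Y)=\int V(w+\mu)\,ds=\int Vw\,ds=\int\kappa^*(\Theta)\,w^2\,ds-\mu c\int w\sin\Theta\,ds .
\]
The last integral is the second component of $\int Z_s\,ds$, which vanishes because $Z\in\cP$.
This proves \eqref{mono}.
The bounds on $L$ follow from \eqref{L-lower} and $h_0L\le2F(t)\le2F(0)$.
\end{proof}

Next, we obtain the rate of convergence.

\begin{lem}\label{lem:decay}
Let $\delta:=h_0m/L_1^2$. Then $0\le F(t)-A\le Ce^{-\delta t}$ for some constant $C$.
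\end{lem}

\begin{proof}
Put $D:=F^2-A^2$.
Since $B(X,Z)=F-\mu A$ and $B(Z,Z)=A-2\mu F+\mu^2A$, we have
\[
D=B(X,Z)^2-B(X,X)\,B(Z,Z).
\]
By \eqref{B-bound}, \eqref{key} and the Cauchy--Schwarz inequality,
\[
|D|\le\frac{L^2}{2}\,\ell(Z)^2=\frac{L^2}{2}\Bigl(\int|w|\,ds\Bigr)^2\le\frac{L^3}{2}\int w^2\,ds .
\]
Together with \eqref{mono} and $2F\ge h_0L$, this gives
\[
D'=2FF'\le-\frac{h_0mL}{2}\int w^2\,ds\le-\delta|D| .
\]
If $D$ were negative at some time, this inequality would force $D\to-\infty$, whereas $D\ge-A^2$.
Hence $0\le D(t)\le D(0)e^{-\delta t}$.
Since $F>0$, it follows that $0\le F-A\le D/(2A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Property (A7) is contained in Lemma \ref{lem:mono}.
Put $\lambda:=\delta/4$.
For a function of $(p,t)$, we write $f\approx g$ if $\|(f-g)(\cdot,t)\|_{C^k([-1,1])}\le C_ke^{-\lambda t}$ for all $k\ge0$ and $t\ge1$.

By Lemmas \ref{lem:mono} and \ref{lem:decay},
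\[
\|w\|_{L^2(Q_t)}^2\le C\bigl(F(t)-F(t+1)\bigr)\le Ce^{-\delta t}.
\]
By Lemma \ref{lem:reg}, every derivative of $w$ is bounded for $t\ge1$.
The Sobolev and interpolation inequalities on a rectangle \cite[Theorems 4.12 and 5.2]{AF} then give
\[
\|w\|_{C^k(Q_t)}\le C_k\|w\|_{H^{k+2}(Q_t)}\le C_k\|w\|_{L^2(Q_t)}^{1/2}\|w\|_{H^{2k+4}(Q_t)}^{1/2}\le C_ke^{-\lambda t}.
\]
Moreover, $A(1-\mu)=B(X,Z)-(F-A)$ and $|B(X,Z)|\le\frac L2\int|w|\,ds$.
Therefore
\begin{equation}\label{conv}
w\approx0,\qquad \mu\approx1 .
\end{equation}

We now treat the curvature.
By \eqref{conv} and Lemma \ref{lem:reg},
\begin{equation}\label{conv-k}
\kappa=(w+\mu)\,\kappa^*(\Theta)\approx\kappa^*(\Theta).
\end{equation}
In particular, $\kappa\le-m/2$ for large $t$.
Then $\theta=\Theta(p,t)$ is a parameter on $\gamma(t)$, and $\partial_\theta=2(L\kappa)^{-1}\partial_p$, where the coefficient and all its derivatives are bounded.
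So \eqref{conv-k} is the asserted estimate in the variable $\theta$.
For the variable $p$, let $\sigma:I\to[0,L_*]$ be the arc length of $\cW(0)$ measured from $W(\psi_-)$.
Since $\sigma'=1/\kappa^*$, we have $\partial_p\sigma(\Theta)=(L_*+Lw)/2$, and hence $\sigma(\Theta)\approx L_*(p+1)/2$.
Composing with the smooth function $\kappa^*\circ\sigma^{-1}$ and using \eqref{conv-k} gives the estimate in the variable $p$.

It remains to locate the curve.
At $p=-1$ we have $V=-x_t\sin\psi_-$, so \eqref{key} and \eqref{conv} yield
\[
x_t(-1,t)=\mu c-\frac{\kappa^*(\psi_-)\,w(-1,t)}{\sin\psi_-}=c+O(e^{-\lambda t}).
\]
Thus $x(-1,t)=x_-+ct+a+O(e^{-\lambda t})$ for some $a\in\mathbb{R}$.
Since $Y(-1,t)=(x_-,0)$ and $(X-Y)_s=(1-\mu-w)\cT=O(e^{-\lambda t})$, we conclude that
\[
\max_{p\in[-1,1]}\bigl|X(p,t)-Y(p,t)-(ct+a)\vec e_1\bigr|\le Ce^{-\lambda t}.
\]
By \eqref{range}, the image of $Y(\cdot,t)$ is exactly $\cW(0)$.
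This proves the estimate for the Hausdorff distance.
\end{proof}

\begin{rk}
Assumption {\rm(A4)} was used only to know that $\Theta(\cdot,0)$ takes values in $I$ and that $A(0)>0$.
Theorem \ref{thm:main} therefore holds for non-concave initial curves with these two properties.
As in \cite{K}, {\rm(A5)} and {\rm(A6)} remain assumptions.
\end{rk}

\begin{rk}
If $\psi_+=\psi_-$, the wave is a stationary circular arc of some radius $R$, and $2F=RE$.
Thus $F$ is a translation invariant extension of the usual energy to unequal angles.
\end{rk}

\end{document}
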